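\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{T1}{Theorem 1.1}
\newtheorem*{P2}{Proposition 1.2}
\newtheorem*{T4}{Theorem 1.4}
\newtheorem*{T6}{Theorem 1.6}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\DP}{\textsf{DP}}
\newcommand{\Pt}{\textsf{P}}
\newcommand{\Ppoly}{\textsf{P}/\mathrm{poly}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BS}{BS}

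\begin{document}
\title[The complexity of area and hyperbolic groups]
{The complexity of computing area characterizes hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area of a word is the least number of faces in a van Kampen diagram for it. We prove that every finitely presented group that is not hyperbolic has a finite presentation for which area is \NP-hard to compute, under nonuniform reductions. Unless $\NP=\coNP$, a finitely presented group is hyperbolic if and only if area can be computed in polynomial time for each of its finite presentations. For groups with polynomial Dehn function, the same characterization holds in terms of Ivanov's bounded word problem. We also show that every Baumslag--Solitar group, $\Z^2$ included, has a finite presentation whose bounded word problem is \NP-complete and whose precise word problem is \DP-complete under ordinary many-one reductions, although both problems are in \Pt\ for the standard presentation.
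\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let a group $\GG$ be given by a finite presentation
\begin{equation}\label{pr}
\PP=\langle\ \A\ \|\ R=1,\ R\in\R\ \rangle
\end{equation}
whose relators are nonempty and cyclically reduced. The \emph{area} $\Area_\PP(W)$ of a word $W$ over $\A^{\pm1}$ is the least $n$ such that $W$ is freely equal to a product of $n$ conjugates of words in $\R^{\pm1}$. We put $\Area_\PP(W)=\infty$ if $W\ne1$ in $\GG$. To compute area in polynomial time means to write down this value, in binary, in time polynomial in the length $|W|$.

Ivanov \cite{Iv} introduced two decision problems for \eqref{pr}. Both have input $(W,1^n)$, where $n$ is written in unary. The \emph{bounded word problem} asks whether $\Area_\PP(W)\le n$, and the \emph{precise word problem} asks whether $\Area_\PP(W)=n$. The first is always in \NP\ \cite[Proposition 1.1]{Iv}. Hence the second is in \DP, the class of differences of two sets in \NP.

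Ivanov solved both problems in polynomial time, and in polylogarithmic space, for the standard presentations of free products of cyclic groups and of the Baumslag--Solitar groups
\begin{equation}\label{bs}
\BS(p,q)=\langle\ a,t\ \|\ ta^pt^{-1}=a^q\ \rangle,\qquad pq\ne0 .
\end{equation}
Riley \cite{Ri} gave polynomial time algorithms for two presentations of the trivial group. Miasnikov and Nikolaev \cite{MN} solved the word search problem for the Baumslag--Gersten group in time polynomial in length and area. In the other direction, Ivanov noted that the bounded word problem is \NP-complete for a group of Birget, Ol'shanskii, Rips and Sapir \cite{BORS}, whose word problem is already \NP-complete. Agol, Hass and Thurston \cite{AHT} proved that least spanning area is \NP-hard when the ambient $3$-manifold is part of the input.

These results concern particular presentations. They do not say which property of a group makes area easy or hard to compute. We show that, when all finite presentations of the group are taken into account, this property is hyperbolicity in the sense of Gromov \cite{Gr}.

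By a \emph{nonuniform reduction} we mean a many-one reduction computed in polynomial time with the help of an advice string of polynomial length that depends only on the length of the input. A problem that is \NP-hard under such reductions has no polynomial time algorithm unless $\NP\subseteq\Ppoly$. Our main result is the following.

\begin{thm}\label{thm1}
Every finitely presented group $\GG$ that is not hyperbolic has a finite presentation $\PP^*$ with the following properties.

$(\mathrm a)$ It is \NP-hard, under nonuniform reductions, to decide whether a word known to be equal to $1$ in $\GG$ has even area over $\PP^*$.

$(\mathrm b)$ If area over $\PP^*$ can be computed in polynomial time, then $\NP=\coNP$.
\end{thm}

Nothing is assumed about the subgroups, the Dehn function or the word problem of $\GG$. The presentation $\PP^*$ is obtained from an arbitrary finite presentation of $\GG$ by an explicit rule. Part (a) shows that the difficulty lies neither in the word problem nor in the size of the answer.

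The converse is the easier direction. It combines two known ideas, the logarithmic depth of diagrams over hyperbolic groups, used for algorithms in \cite{MNU}, and the saturation of automata under rewriting rules \cite{BO}. We prove it to make the characterization self-contained. It applies in particular to the surface group presentations discussed at the end of \cite{Iv}.

\begin{prp}\label{prp2}
For every finite presentation of a hyperbolic group, area can be computed in polynomial time.
\end{prp}

\begin{cor}\label{cor3}
Assume that $\NP\ne\coNP$ or that $\NP\not\subseteq\Ppoly$. Then a finitely presented group is hyperbolic if and only if area can be computed in polynomial time for each of its finite presentations.
\end{cor}

Since $n$ is written in unary in Ivanov's problems, their hardness requires words of polynomial area. The next theorem applies to all nonhyperbolic groups with polynomial Dehn function, among them the nonhyperbolic automatic, CAT(0) and nilpotent groups.

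\begin{thm}\label{thm4}
Let a finitely presented group $\GG$ contain an undistorted finitely presented subgroup $\GG_0$ that is not hyperbolic and has polynomial Dehn function. Then $\GG$ has a finite presentation with the following properties.

$(\mathrm a)$ The bounded word problem is \NP-complete and the precise word problem is \DP-complete under nonuniform reductions.

$(\mathrm b)$ The bounded word problem is not in \coNP\ unless $\NP=\coNP$.

$(\mathrm c)$ If $\GG_0\cong\Z^2$, then the bounded word problem is \NP-complete under deterministic polynomial time Turing reductions, with no advice.
\end{thm}

\begin{cor}\label{cor5}
Assume that $\NP\ne\coNP$ or that $\NP\not\subseteq\Ppoly$. Then a finitely presented group with polynomial Dehn function is hyperbolic if and only if the bounded word problem is in \Pt\ for each of its finite presentations.
\end{cor}

For the groups \eqref{bs}, including those with exponential Dehn function, we obtain completeness in the usual sense. Together with \cite[Theorem 1.4]{Iv}, this shows that the complexity of the two problems depends on the presentation, unless $\Pt=\NP$.

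\begin{thm}\label{thm6}
Let $\GG$ be a Baumslag--Solitar group or, more generally, a finitely presented group that retracts onto one. Then $\GG$ has a finite presentation whose bounded word problem is \NP-complete and whose precise word problem is \DP-complete under polynomial time many-one reductions.
\end{thm}

The idea of the proofs is to give each edge of a diagram a second label, taken from a product $H$ of three free groups. A face costs nothing extra if its second labels multiply to $1$, and erasing a second label has a positive cost. Computing area then amounts to deciding whether boundary data extend to a Lipschitz map from a minimal diagram to $H$. In a nonhyperbolic group, the perimeter of a thick triangle has a long segment that stays away from the rest of the perimeter. Every closed path in $H$ placed on this segment extends over every diagram, whatever the diagram looks like inside. This leaves room to encode an arbitrary Boolean formula.

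The closest precedents known to us are the results of Chandrasekaran, Srebro and Harsha \cite{CSH} and of Kreutzer and Tazari \cite{KT}. They show that large treewidth forces intractability on a given family of graphs, and they also need advice or a constructibility hypothesis. In our setting the graph is not part of the input. It is an unknown minimal diagram, and only its boundary can be labeled. The encoding by three free groups is in the spirit of Book and Greibach \cite{BG} and of the subset sum problem in groups \cite{MNU}. The extension argument is that of Aronszajn and Panitchpakdi \cite{AP}. Long, almost isometric cycles in nonhyperbolic groups were used for another purpose by Hume and Mackay \cite{HM}.

We do not prove Corollary~\ref{cor3} under the weaker assumption $\Pt\ne\NP$, nor Corollary~\ref{cor5} for arbitrary Dehn functions. We comment on both points at the end of Sect.~8.

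\section{Preliminaries}

By a \emph{diagram} we mean a van Kampen diagram, that is, a finite, connected, simply connected planar $2$-complex labeled as in \cite{LS}. The label of a path $p$ is $\ph(p)$, and $\equiv$ denotes letter-by-letter equality. Boundaries of faces and of diagrams are read counterclockwise. If $\ph(\p\D)\equiv W$, we call $\D$ a diagram \emph{for} $W$ and write $v_0,v_1,\dots,v_{|W|}=v_0$ for the consecutive vertices of $\p\D$. The path metric on the $1$-skeleton of $\D$ is $d_\D$. The natural map from this $1$-skeleton to the Cayley graph does not increase distances.

A \emph{weighted presentation} is a finite presentation in which every relator has a positive integer weight. The weight $|\D|$ of a diagram is the sum of the weights of its faces, and $\Area_\PP(W)$ is the least weight of a diagram for $W$. By van Kampen's lemma, this is also the least total weight of the relators in an expression of $W$ as a product of conjugates. A diagram of least weight is \emph{minimal}. An ordinary presentation has all weights equal to $1$.

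A homomorphism of free groups that sends each relator to a word of area at most its weight does not increase area. We use this remark several times.

\begin{lem}\label{weights}
For every weighted presentation $\PP$ there is an ordinary finite presentation $\PP'$ of the same group, whose generators include those of $\PP$, such that $\Area_{\PP'}(W)=\Area_\PP(W)$ for all words $W$ in the generators of $\PP$.
\end{lem}

\begin{proof}
For a relator $R$ of weight $c$, add generators $y_1,\dots,y_{c-1}$ and write $y_0=R$, $y_c=1$. Replace $R$ by the $c$ relators $y_jy_{j+1}^{-1}$, $0\le j<c$. Their product is $R$, so $\Area_{\PP'}(W)\le\Area_\PP(W)$.

Conversely, express $W$ as a product of $n$ conjugates of relators of $\PP'$ and their inverses. For each $R$, choose $j$ so that $y_jy_{j+1}^{-1}$ is used least often among its $c$ relators. Substitute $R$ for $y_i$ if $i\le j$, and $1$ if $i>j$. The chosen relator becomes $R$ and the other $c-1$ become trivial. We obtain an expression for $W$ over $\PP$ of weight at most $n$.
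\end{proof}

\begin{lem}\label{retract}
Let $\GG_0$ be a retract of a finitely presented group $\GG$. Every weighted presentation $\PP_0$ of $\GG_0$ is contained in a weighted presentation $\PP$ of $\GG$ such that $\Area_\PP(W)=\Area_{\PP_0}(W)$ for all words $W$ in the generators of $\PP_0$.
\end{lem}

\begin{proof}
Add finitely many generators from the kernel of the retraction, and finitely many relators, to obtain a presentation of $\GG$. Erasing the new generators turns each new relator into a word equal to $1$ in $\GG_0$. Give the relator a weight that is at least the area of this word. Then erasing does not increase area.
\end{proof}

We use the \NP-completeness of satisfiability for Boolean formulas in conjunctive normal form (CNF). We also use the \DP-completeness of the problem that asks, for two such formulas, whether the first is satisfiable and the second is not \cite{PY}.

\section{Wide Words in Nonhyperbolic Groups}

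For $s\ge1$ and $i,j\ge0$, let $\rho_s(i,j)$ be the distance between the residues of $\min(i,s)$ and $\min(j,s)$ in the cycle $\Z/s\Z$. Thus $\rho_s(i,j)\le|i-j|$, $\rho_s(i,j)=\min(i,s-i)$ if $i\le s\le j$, and $\rho_s(i,j)=0$ if $i,j\ge s$.

A closed path $v_0,\dots,v_\ell=v_0$ in a graph, where $\ell\ge s$, is called \emph{$(s,K)$-wide} if
\begin{equation}\label{wide}
\rho_s(i,j)\le K\,d(v_i,v_j)\qquad\text{for all }0\le i,j\le\ell .
\end{equation}
A word is \emph{$(s,K)$-wide} over a weighted presentation if it has a minimal diagram $\D$ whose boundary is $(s,K)$-wide with respect to $d_\D$. If $W$ labels an $(s,K)$-wide closed path in the Cayley graph, then every diagram for $W$ has $(s,K)$-wide boundary, so $W$ is $(s,K)$-wide.

We need the following theorem, which Kapovich and Kleiner derived from Gromov's local-to-global principle \cite[Theorem 8.1]{OOS}: \emph{a finitely presented group is hyperbolic if at least one of its asymptotic cones is an $\mathbb R$-tree.}

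\begin{lem}\label{exist}
Let $\Gamma$ be the Cayley graph of a finitely presented nonhyperbolic group $\GG$ with respect to a finite generating set. There is a constant $C$ such that, for every $s\ge1$, $\Gamma$ contains an $(s,1)$-wide closed path of length at most $Cs$.
\end{lem}

\begin{proof}
We consider geodesic triangles with corners in $\GG$. Such a triangle is \emph{$m$-slim} if each side lies in the closed $m$-neighborhood of the other two. We claim that there is an integer $C_0$ such that, for every integer $m\ge C_0$, some triangle of perimeter at most $C_0m$ is not $m$-slim.

Suppose not. Then for every $j$ there is $m_j\ge j$ such that all triangles of perimeter at most $jm_j$ are $m_j$-slim. Write $(x|z)_w=\frac12(d(w,x)+d(w,z)-d(x,z))$. We always have $(x|z)_w\le d(w,[x,z])$. If the triangle $wxz$ is $m$-slim, then some point of $[x,z]$ is within $m$ of both other sides, and this gives $d(w,[x,z])\le(x|z)_w+2m$. If the triangle $xyz$ is also $m$-slim, it follows that
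\begin{equation}\label{four}
(x|z)_w\ge\min\big((x|y)_w,(y|z)_w\big)-3m .
\end{equation}
Take an asymptotic cone with scaling constants $d_j=\sqrt j\,m_j$. Any four of its points are represented by sequences in $\GG$ whose mutual distances are $O(d_j)=o(jm_j)$. So \eqref{four} holds for them with error $3m_j=o(d_j)$. The cone is therefore a $0$-hyperbolic geodesic space, that is, an $\mathbb R$-tree. This contradicts the theorem quoted above and proves the claim.

Apply the claim with $m=\max(C_0,2s+1)$. We get a triangle of perimeter $O(s)$ and a vertex $v_0$ on one of its sides whose distance from the other two sides exceeds $2s$. Traverse the perimeter starting at $v_0$. Then $v_0,\dots,v_s$ is a geodesic segment of the first side, so \eqref{wide} holds for $i,j\le s$. Let $i\le s<j$. If $v_j$ lies on the first side, then $d(v_i,v_j)\ge\min(i,s-i)$ because this side is geodesic. Otherwise $d(v_i,v_j)\ge d(v_0,v_j)-i>s$.
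\end{proof}

\section{Calculus of Switches for Presentation \eqref{pr}}

Let $F$ be the free group with basis $f_{00},f_{01},f_{10},f_{11}$, and let $H=F\times F\times F$. For $h\in H$, let $\|h\|$ be the largest of the lengths of its three coordinates. Fix an integer $K\ge1$ and put $B=\{h\in H:\|h\|\le K\}$.

A \emph{switch} is a nonempty subset of $B$, whose elements are called \emph{options}, together with a \emph{price} $0$ or $1$ for each option. There are finitely many switches. A \emph{switch word} is a sequence $U=S_1\dots S_s$ of switches. It is \emph{short} if all its options have norm at most $1$.

A \emph{resolution} of $U$ is a choice of an option $h_i$ of $S_i$ for each $i$. Its price is the sum of the prices of the $h_i$, and it is \emph{closed} if $h_1\dots h_s=1$. Let $\val(U)$ be the least price of a closed resolution. For a CNF formula $\Phi$, put $\chi(\Phi)=0$ if $\Phi$ is satisfiable and $\chi(\Phi)=1$ otherwise.

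\begin{lem}\label{encode}
Given CNF formulas $\Phi_1,\Phi_2$, one can construct in polynomial time a short switch word $U$, of length divisible by $4$, such that
$$
\val(U)=2\chi(\Phi_1)+\chi(\Phi_2).
$$
\end{lem}

\begin{proof}
We may assume that the two formulas are nonempty and have disjoint sets of variables. Let $y_1,y_2,y_3$ be new variables. Let $\Psi$ consist of the clauses $c\vee y_1$ and $c\vee y_2$ for all clauses $c$ of $\Phi_1$, and $c\vee y_3$ for all clauses $c$ of $\Phi_2$. The least value of $y_1+y_2+y_3$ over the satisfying assignments of $\Psi$ is $2\chi(\Phi_1)+\chi(\Phi_2)$. List the clauses of $\Psi$ as $c_1,\dots,c_m$ and its variables as $y_1,\dots,y_n$. By adding an unused variable, we make $n$ even.

A \emph{state} of the cell $(i,j)$, where $1\le i\le m$ and $1\le j\le n$, is a pair $(v,b)\in\{0,1\}^2$. Put $b'=1$ if $b=1$ or if setting $y_j=v$ makes a literal of $c_i$ true. Put $b'=0$ otherwise. We allow only states with $b=0$ when $j=1$, and only states with $b'=1$ when $j=n$. Every cell has an allowed state.

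Write $\alpha_0=f_{00}$ and $\alpha_1=f_{01}$. With each allowed state we associate two elements of $H$,
$$
\mathrm{out}=(f_{vb},\ \alpha_{b'},\ \alpha_v),\qquad
\mathrm{in}=(f_{vb},\ \alpha_{b},\ \alpha_v),
$$
with the following exceptions. In $\mathrm{out}$, the second coordinate is $1$ if $j=n$ and the third is $1$ if $i=m$. In $\mathrm{in}$, the second coordinate is $1$ if $j=1$ and the third is $1$ if $i=1$.

The options of the switch $S_{ij}$ are the elements $\mathrm{out}$. Such an option has price $v$ if $i=1$ and $j\le3$, and price $0$ otherwise. The options of the switch $S'_{ij}$ are the elements $\mathrm{in}^{-1}$, all of price $0$. Order the cells lexicographically and put
$$
U=S_{11}S_{12}\dots S_{mn}\,S'_{mn}\dots S'_{12}S'_{11}.
$$
This switch word is short and has length $2mn$.

In each coordinate, the product of a resolution has the form $PQ^{-1}$ with positive words $P,Q$. It is trivial exactly when $P\equiv Q$. In the first coordinate, this says that $S_{ij}$ and $S'_{ij}$ use the same state. In the second, it says that $b'$ in the cell $(i,j)$ equals $b$ in the cell $(i,j+1)$. In the third, it says that $v$ is the same in the cells $(i,j)$ and $(i+1,j)$. So the values $v$ of a closed resolution define an assignment, and $b'$ records whether $c_i$ has a true literal in one of the variables $y_1,\dots,y_j$. Hence closed resolutions correspond to satisfying assignments of $\Psi$, and the price is $y_1+y_2+y_3$.
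\end{proof}

Now let \eqref{pr} be a weighted presentation of $\GG$. We define a weighted presentation $\PP_K$. Its generators are the symbols $[a,h]$, where $a\in\A$ and $h\in B$, and the symbols $z_{b,S}$, where $b\in\A^{\pm1}$ and $S$ is a switch. We write $[a^{-1},h]$ for $[a,h^{-1}]^{-1}$. The letters $z_{a,S}$ and $z_{a^{-1},S}$ are different generators. The relators are of three types.

\begin{enumerate}
\item[(R1)] $[b_1,h_1]\dots[b_r,h_r]$, where $b_1\dots b_r\in\R$ and $h_1\dots h_r=1$ in $H$. The weight is $4$ times the weight of $b_1\dots b_r$.
\item[(R2)] $[a,h][a,1]^{-1}$, where $h\ne1$. The weight is $4$.
\item[(R3)] $z_{b,S}[b,h]^{-1}$, where $h$ is an option of $S$. The weight is $4$ plus the price of $h$.
\end{enumerate}

Relators (R2) and (R3) identify $[b,h]$ and $z_{b,S}$ with $[b,1]$, so $\PP_K$ is a presentation of $\GG$. Let $\pi$ be the homomorphism of free groups that sends $[b,h]$ and $z_{b,S}$ to $b$. It maps relators (R1) to $\R$ and kills the other relators.

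For a word $W\equiv b_1\dots b_\ell$ over $\A^{\pm1}$ and a switch word $U=S_1\dots S_s$ with $s\le\ell$, define
$$
W_U\equiv z_{b_1,S_1}\dots z_{b_s,S_s}\,[b_{s+1},1]\dots[b_\ell,1].
$$
Then $\pi(W_U)=W$. For the empty switch word, applying $\pi$ and the map $b\mapsto[b,1]$ gives
\begin{equation}\label{plain}
\Area_{\PP_K}(W_\varnothing)=4\Area_\PP(W).
\end{equation}

Given a resolution $h_1,\dots,h_s$ of $U$, put $g_i=h_1\dots h_{\min(i,s)}$ for $0\le i\le\ell$. We say that the resolution \emph{fits} a diagram $\D$ for $W$ over $\PP$ if
\begin{equation}\label{fit}
\|g_i^{-1}g_j\|\le K\,d_\D(v_i,v_j)\qquad\text{for all }0\le i,j\le\ell .
\end{equation}
Since $v_0=v_\ell$, such a resolution is closed. Conversely, a closed resolution of a short switch word satisfies $\|g_i^{-1}g_j\|\le\rho_s(i,j)$. Thus we have the following property.

\begin{enumerate}
\item[(F)] A closed resolution of a short switch word of length $s$ fits every diagram whose boundary is $(s,K)$-wide.
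\end{enumerate}

\begin{lem}\label{upper}
If a resolution of $U$ of price $c$ fits a diagram $\D$ for $W$, not necessarily minimal, then $\Area_{\PP_K}(W_U)\le4(|\D|+s)+c$.
\end{lem}

\begin{proof}
By \eqref{fit}, the rule $g(v_i)=g_i$ defines a $K$-Lipschitz map from the boundary vertices of $\D$ to $H$. We extend it to all vertices of $\D$, one vertex and one coordinate at a time.

Suppose that a coordinate $\gamma$ of $g$ is defined and $K$-Lipschitz on a set $X$ of vertices, and let $v\notin X$. In the Cayley tree of $F$, consider the balls of radius $Kd_\D(x,v)$ about the points $\gamma(x)$, $x\in X$. By the triangle inequality, any two of them have a common vertex. A finite family of pairwise intersecting subtrees of a tree has a common vertex, and we take such a vertex as $\gamma(v)$.

Now give each edge $e$ of $\D$ the new label $[\ph(e),\,g(e_-)^{-1}g(e_+)]$, where $e_-,e_+$ are its initial and terminal vertices. The second entry lies in $B$, and the second entries multiply to $1$ around each face. So we obtain a diagram over $\PP_K$, of weight $4|\D|$, with boundary label
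\begin{equation}\label{resolved}
[b_1,h_1]\dots[b_s,h_s]\,[b_{s+1},1]\dots[b_\ell,1].
\end{equation}
This word is obtained from $W_U$ by applying $s$ relators (R3) of total weight $4s+c$.
\end{proof}

\begin{lem}\label{lower}
Let $N=\Area_\PP(W)<\infty$ and suppose that $\Area_{\PP_K}(W_U)<4(N+s+1)$. Then $\Area_{\PP_K}(W_U)=4(N+s)+c$, where $c$ is the price of a resolution of $U$ that fits a minimal diagram for $W$.
\end{lem}

\begin{proof}
Let $\D^*$ be a minimal diagram for $W_U$ over $\PP_K$. Applying $\pi$, we see that its faces of type (R1) have total weight at least $4N$. This weight is a multiple of $4$.

The word $W_U$ contains no letter $z_{b,S}^{-1}$. So none of the first $s$ edges of $\p\D^*$ is traversed by $\p\D^*$ in the opposite direction, and each of them lies on a face. This face has type (R3). A face of type (R3) has only one edge labeled by a $z$-letter, so we get $s$ distinct faces. They define a resolution $h_1,\dots,h_s$ of $U$. If $c$ is its price, their total weight is $4s+c$.

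Every relator has weight at least $4$ and $|\D^*|<4(N+s+1)$. Hence the faces of type (R1) have total weight exactly $4N$, and there are no faces besides these and the $s$ faces just found. In particular, $|\D^*|=4(N+s)+c$.

Remove the $s$ faces together with their $z$-edges. What remains is a diagram with boundary label \eqref{resolved} whose faces all have type (R1). The first entries of its labels make it a diagram $\D$ for $W$ of weight $N$, so $\D$ is minimal. The second entries multiply to $1$ around each face, and hence around each closed path. They therefore define a map $g$ from the vertices of $\D$ to $H$ with $g(v_i)=g_i$ and $\|g(e_-)^{-1}g(e_+)\|\le K$ for every edge $e$. This gives \eqref{fit}.
\end{proof}

\begin{lem}\label{formula}
Let $W$ be $(s,K)$-wide over $\PP$, and let $U$ be a short switch word of length $s$ with $\val(U)\le3$. Then
$$
\Area_{\PP_K}(W_U)=4\big(\Area_\PP(W)+s\big)+\val(U).
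$$
\end{lem}

\begin{proof}
Property (F) and Lemma~\ref{upper} show that the left side is at most the right side. Since $\val(U)\le3$, Lemma~\ref{lower} now applies. The resolution it provides is closed, so its price is at least $\val(U)$.
\end{proof}

We write $\PP_K'$ for the ordinary presentation of $\GG$ obtained from $\PP_K$ by Lemma~\ref{weights}. The words $W_U$ have the same area over $\PP_K'$ as over $\PP_K$. For a single formula $\Phi$, let $U(\Phi)$ be the switch word given by Lemma~\ref{encode} when $\Phi_1$ is a fixed satisfiable formula and $\Phi_2=\Phi$. Thus $\val(U(\Phi))=\chi(\Phi)$.

\section{Proof of Theorem~\ref{thm1}}

\begin{T1}
Every finitely presented group $\GG$ that is not hyperbolic has a finite presentation $\PP^*$ with the following properties.

$(\mathrm a)$ It is \NP-hard, under nonuniform reductions, to decide whether a word known to be equal to $1$ in $\GG$ has even area over $\PP^*$.

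$(\mathrm b)$ If area over $\PP^*$ can be computed in polynomial time, then $\NP=\coNP$.
\end{T1}

\begin{proof}
Let $\PP$ be any finite presentation of $\GG$. Take $K=2$ and $\PP^*=\PP'_2$. By Lemma~\ref{exist}, for every $s$ there is an $(s,1)$-wide word $W^{(s)}$ of length at most $Cs$. It is also $(s,2)$-wide.

(a) Given a formula $\Phi$, construct $U=U(\Phi)$ and let $s$ be its length. The word $W^{(s)}_U$ is equal to $1$ in $\GG$. By Lemma~\ref{formula}, its area is congruent to $\chi(\Phi)$ modulo $4$. So the area is even if and only if $\Phi$ is satisfiable. The advice is the list of the words $W^{(s)}$ for all $s$ up to a polynomial in the length of the input. The reduction does not need the areas of these words.

(b) We show that an algorithm for area can be used to check that a word is wide. Let $s$ be divisible by $4$, and let $\alpha=(f_{00},1,1)$ and $\beta=(1,f_{00},1)$. Let $T$ be the switch word of length $s$ whose switches have one option each, of price $0$. These options are $\alpha^2$, $\beta^2$, $\alpha^{-2}$, $\beta^{-2}$ in this order, each repeated $s/4$ times.

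The elements $g_i$ of the only resolution of $T$ go around a square in $\langle\alpha,\beta\rangle\cong\Z^2$ in steps of length $2$. For two points on the boundary of a square, the distance in the maximum norm is at least half of the distance along the boundary. Hence
\begin{equation}\label{test}
\rho_s(i,j)\le\|g_i^{-1}g_j\|\le2\rho_s(i,j).
\end{equation}

Let $|W|\ge s$ and $N=\Area_\PP(W)<\infty$. Say that $W$ \emph{passes the test} if $\Area_{\PP^*}(W_T)=4(N+s)$. If $W$ is $(s,1)$-wide, then the resolution of $T$ fits a minimal diagram by the second inequality in \eqref{test}. So $W$ passes the test by Lemmas~\ref{upper} and~\ref{lower}. Conversely, if $W$ passes the test, then Lemma~\ref{lower} and the first inequality in \eqref{test} show that $W$ is $(s,2)$-wide.

Now suppose that area over $\PP^*$ can be computed in polynomial time. Given $\Phi$, construct $U=U(\Phi)$, of length $s$, and guess a word $W$ with $s\le|W|\le Cs$. Compute $N=\Area_\PP(W)$ by \eqref{plain}. Accept if $N$ is finite, $W$ passes the test, and $\Area_{\PP^*}(W_U)$ is odd.

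If we accept, then $W$ is $(s,2)$-wide, so $\chi(\Phi)=1$ by Lemma~\ref{formula}. If $\chi(\Phi)=1$, then the guess $W^{(s)}$ is accepted. Thus unsatisfiability is in \NP, and $\NP=\coNP$.
\end{proof}

\section{Proofs of Proposition~\ref{prp2} and Corollary~\ref{cor3}}

\begin{P2}
For every finite presentation of a hyperbolic group, area can be computed in polynomial time.
\end{P2}

Let \eqref{pr} be an ordinary presentation of a hyperbolic group. Choose $L\ge1$ bounding the lengths of the relators, and $C\ge1$ such that $\Area_\PP(W)\le C|W|$ whenever $W=1$ in $\GG$; see \cite{Gr}, \cite{BH}. The \emph{depth} of a vertex of a diagram is its distance from the boundary.

\begin{lem}\label{depth}
There is a constant $C_1$ such that all vertices of a minimal diagram $\D$ for a nonempty word $W$ have depth at most $C_1(1+\log|W|)$.
\end{lem}

\begin{proof}
Let $X_k$ be the set of faces whose vertices all have depth at least $k$, and let $k\ge L$. Fill in the holes in the connected components of the union of the closed faces in $X_k$. The maximal subdiagrams so obtained are disjoint. They are minimal diagrams, and they contain all faces in $X_k$. Each of their boundary edges separates a face in $X_k$ from a face in $X_{k-L}\setminus X_k$. Therefore
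$$
|X_k|\le CL\,(|X_{k-L}|-|X_k|),\qquad\text{that is,}\qquad |X_k|\le\tfrac{CL}{CL+1}\,|X_{k-L}| .
$$
Since $|X_0|\le C|W|$, the set $X_k$ is empty for some $k=O(1+\log|W|)$. A vertex of depth at least $k+L$ would lie on a face in $X_k$.
\end{proof}

Put $r=\lceil C_1(1+\log|W|)\rceil$. Take a simple path labeled $W$, from a vertex $o$ to a vertex $o'$. At each of its vertices attach, by its center, a copy of the ball of radius $r$ in the Cayley tree of the free group on $\A$. The result is a labeled tree $\Lambda$ of size polynomial in $|W|$. The label of every path from $o$ to $o'$ in $\Lambda$ is freely equal to $W$. Consider two moves on words.

\begin{enumerate}
\item[(M1)] At cost $0$, delete a subword $bb^{-1}$, where $b\in\A^{\pm1}$.
\item[(M2)] At cost $1$, replace a possibly empty subword $V$ by a letter $b$, provided that $Vb^{-1}$ is a cyclic permutation of a word in $\R^{\pm1}$.
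\end{enumerate}

\begin{lem}\label{moves}
$\Area_\PP(W)$ is the least cost of reducing the label of some path from $o$ to $o'$ in $\Lambda$ to the empty word by moves $(\mathrm{M1})$ and $(\mathrm{M2})$.
\end{lem}

\begin{proof}
Clearly the area is at most the cost of any such reduction. Conversely, let $\D$ be a minimal diagram for $W$. For each vertex of positive depth, choose an edge joining it to a vertex of smaller depth. Slit $\D$ open along the chosen edges in order of increasing depth. A slit along an edge $e$ inserts $\ph(e)\ph(e)^{-1}$ into the boundary label. We obtain a diagram $\D'$ with the same faces, all of whose vertices lie on the boundary. By Lemma~\ref{depth}, its boundary label $W'$ is the label of a path from $o$ to $o'$ in $\Lambda$.

Draw a circle around $\D'$ and put a node in each face. Across each edge draw an arc. On either side of the edge, the arc ends at the node of the adjacent face or, if there is no such face, on the circle. The ends on the circle, which we call \emph{legs}, correspond to the letters of $W'$. The resulting plane graph is a forest, because a cycle would surround a vertex of $\D'$ that is not on $\p\D'$. Each of its components has a leg.

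The components do not cross, so the legs of one of them form a subword of $W'$. If this component is a single arc, remove it by a move (M1). Otherwise, root it at its last leg and take a node farthest from the root. All arcs at this node, except the one leading to the root, end in consecutive legs. A move (M2) replaces the corresponding subword by one letter. In the forest, we delete the node and these arcs, and extend the remaining arc to the circle. By induction, $W'$ reduces to the empty word at a cost equal to the number of nodes, which is $\Area_\PP(W)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp2}]
Let $x,y$ be vertices of $\Lambda$, and let $u$ be a letter or the empty word $\varnothing$. Let $\mu_u(x,y)$ be the least cost of reducing the label of some path from $x$ to $y$ to the word $u$. Then $\mu_\varnothing(x,x)=0$, and $\mu_b(x,y)=0$ for every edge from $x$ to $y$ labeled $b$. Moreover,
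\begin{align*}
\mu_u(x,z)&\le\min\big(\mu_u(x,y)+\mu_\varnothing(y,z),\ \mu_\varnothing(x,y)+\mu_u(y,z)\big),\\
\mu_\varnothing(x,z)&\le\mu_b(x,y)+\mu_{b^{-1}}(y,z),\\
\mu_b(x_0,x_k)&\le1+\textstyle\sum_{i=1}^k\mu_{b_i}(x_{i-1},x_i).
\end{align*}
The last inequality holds whenever $b_1\dots b_kb^{-1}$, $k\ge0$, is a cyclic permutation of a word in $\R^{\pm1}$.

Each move produces at most one letter. So at every stage of a reduction the original word is split into consecutive subwords, each of which has been reduced to a letter or to $\varnothing$. Induction on the number of moves shows that the cost of any reduction can be derived from the above rules. Hence $\mu$ is the largest function satisfying them.

There are polynomially many instances of the rules, since $k<L$. Give the value $0$ where it is prescribed, and the value $C|W|+1$ everywhere else. Then repeatedly lower the left side of a violated inequality to its right side. The values are nonnegative integers, so the process stops after polynomially many steps, with the function $\min(\mu,C|W|+1)$. By Lemma~\ref{moves}, $\Area_\PP(W)=\mu_\varnothing(o,o')$, and this value is either at most $C|W|$ or infinite.
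\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
One direction is Proposition~\ref{prp2}. If $\GG$ is not hyperbolic and area over $\PP^*$ can be computed in polynomial time, then Theorem~\ref{thm1} gives both $\NP\subseteq\Ppoly$ and $\NP=\coNP$.
\end{proof}

\section{Proofs of Theorem~\ref{thm4} and Corollary~\ref{cor5}}

\begin{lem}\label{unary}
Let $\PP$ be a weighted presentation and let $K$ be fixed. Suppose that for every $s$ there is an $(s,K)$-wide word $W^{(s)}$ whose length and whose area $N_s$ are bounded by a polynomial in $s$. Then the bounded word problem for $\PP_K'$ is \NP-complete and the precise word problem is \DP-complete under nonuniform reductions. If $W^{(s)}$ and $N_s$ can be computed in time polynomial in $s$, then no advice is needed.
\end{lem}

\begin{proof}
Let $U=U(\Phi)$ have length $s$. By Lemma~\ref{formula}, $\Phi$ is satisfiable if and only if $W^{(s)}_U$ has area at most $4(N_s+s)$. Next, let $U$ be the switch word of Lemma~\ref{encode} for a pair $\Phi_1,\Phi_2$, and let $s$ be its length. Then $W^{(s)}_U$ has area exactly $4(N_s+s)+1$ if and only if $\Phi_1$ is satisfiable and $\Phi_2$ is not. Both numbers can be written in unary, and the advice consists of the pairs $(W^{(s)},N_s)$.
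\end{proof}

\begin{T4}
Let a finitely presented group $\GG$ contain an undistorted finitely presented subgroup $\GG_0$ that is not hyperbolic and has polynomial Dehn function. Then $\GG$ has a finite presentation with the following properties.

$(\mathrm a)$ The bounded word problem is \NP-complete and the precise word problem is \DP-complete under nonuniform reductions.

$(\mathrm b)$ The bounded word problem is not in \coNP\ unless $\NP=\coNP$.

$(\mathrm c)$ If $\GG_0\cong\Z^2$, then the bounded word problem is \NP-complete under deterministic polynomial time Turing reductions, with no advice.
\end{T4}

\begin{proof}
Choose a finite presentation $\PP$ of $\GG$ that contains a finite presentation of $\GG_0$. If $\GG_0\cong\Z^2$, let the latter be $\langle\,a,b\ \|\ aba^{-1}b^{-1}=1\,\rangle$. Since $\GG_0$ is undistorted, there is an integer $K$ such that the word metrics satisfy $d_{\GG_0}\le Kd_\GG$ on $\GG_0$. We show that $\PP_K'$ has the required properties.

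(a) Let $W^{(s)}$ be the label of the path given by Lemma~\ref{exist} for $\GG_0$. This path is $(s,K)$-wide in the Cayley graph of $\GG$. The length of $W^{(s)}$ is $O(s)$, and its area is bounded in terms of the Dehn function of $\GG_0$, hence by a polynomial in $s$. So Lemma~\ref{unary} applies.

(b) Suppose that the bounded word problem for $\PP_K'$ is in \coNP. Given $\Phi$, construct $U=U(\Phi)$, of length $s$. Guess a diagram $\D$ over $\PP$ of polynomial size, and check that its boundary is $(s,K)$-wide. Let $W$ be its boundary label. Guess and check a certificate that
$$
\Area_{\PP'_K}(W_U)>4(|\D|+s).
$$
If $\Phi$ is satisfiable, then no guess succeeds, by property (F) and Lemma~\ref{upper}. If $\Phi$ is not satisfiable, then a minimal diagram for $W^{(s)}$ succeeds, by Lemma~\ref{formula}. So unsatisfiability is in \NP.

(c) The word $W^{(s)}\equiv a^sb^sa^{-s}b^{-s}$ labels an $(s,1)$-wide path in $\Z^2$. Hence it is $(s,K)$-wide over $\PP$, and its area is at most $s^2$. For $U=U(\Phi)$, the area of $W^{(s)}_U$ is at most $4(s^2+s)+1$. It can be found by polynomially many queries to the bounded word problem, and its parity is $\chi(\Phi)$.
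\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor5}]
Combine Proposition~\ref{prp2} with Theorem~\ref{thm4} for $\GG_0=\GG$.
\end{proof}

\section{Wide Diagrams for the Groups \eqref{bs} and Proof of Theorem~\ref{thm6}}

Call a weighted presentation \emph{good} if, in time polynomial in $s$, one can construct a minimal diagram over it whose boundary is $(s,1)$-wide. We show that every Baumslag--Solitar group has a good presentation.

\begin{lem}\label{flat}
If $|p|=|q|$, or if $|p|,|q|\ge2$, then $\BS(p,q)$ has a good presentation.
\end{lem}

\begin{proof}
Put $V\equiv t^2$ if $|p|=|q|$, and $V\equiv t^{-1}ata$ otherwise. In both cases $a^pVa^{-p}V^{-1}$ has a diagram over \eqref{bs} with two faces. Add to \eqref{bs} generators $x,y$, the relators $x^{-1}a^p$ and $y^{-1}V$ of weight $1$, and the relator $xyx^{-1}y^{-1}$ of weight $2$. The $s\times s$ square grid is a diagram for $x^sy^sx^{-s}y^{-s}$ of weight $2s^2$, and its boundary is $(s,1)$-wide.

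The substitution $x\mapsto a^p$, $y\mapsto V$ does not increase area. To prove that the grid is minimal, it therefore suffices to show that $a^{ps}V^sa^{-ps}V^{-s}$ has area at least $2s^2$ over \eqref{bs}.

This word has a diagram made of $2s$ $t$-bands with $s$ faces each. The Cayley complex of \eqref{bs} is homeomorphic to the product of the Bass--Serre tree and a line. The word $V^s$ is reduced in the sense of Britton's lemma, so the bands lie over $2s$ distinct edges of the tree. The faces of one band are consecutive cells over its edge. Hence the $2s^2$ faces map to distinct cells. Since the Cayley complex is contractible, every diagram for the word defines the same cellular $2$-chain, and so it has at least $2s^2$ faces.
\end{proof}

The remaining groups are isomorphic to $\BS(1,q)$ with $|q|\ge2$. Here the words of Lemma~\ref{exist} may have exponential area. We widen standard diagrams by means of a generator equal to $1$. To prove that the result is minimal, we use a $1$-cochain, in the manner of the homological lower bounds for area in \cite{Ge}.

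\begin{lem}\label{solv}
If $|q|\ge2$, then $\BS(1,q)$ has a good presentation.
\end{lem}

\begin{proof}
We use generators $a,t,e,f$, where $e=1$ and $f=a$ in the group. Put $\e(e)=0$, $\e(f)=1$ and $V\equiv t^{-2}at^2$. The relators are as follows.

\begin{enumerate}
\item[(B0)] $tat^{-1}a^{-q}$, \ $e$ \ and \ $fa^{-1}$, each of weight $1$.
\item[(B1)] $e^2$, of weight $2$.
\item[(B2)] $fVf^{-1}V^{-1}$, of weight $2$.
\item[(B3)] $y_1y_2\,a^{-i'}t^2\,y^{-1}\,t^{-2}a^{i}$, of weight $1$, where $y_1,y_2,y\in\{e,f\}$, $0\le i,i'<q^2$ and
$$
i+\e(y_1)+\e(y_2)=q^2\e(y)+i' .
$$
\end{enumerate}
Relators (B1)--(B3) follow from (B0), so this is a presentation of $\BS(1,q)$.
\smallskip

\emph{A lower bound for area.} Write the elements of the group as pairs $(x,j)=a^xt^j$, where $x\in\Z[1/q]$ and $j\in\Z$. We call $j$ the \emph{level}. Right multiplication by $a$ adds $q^j$ to $x$, and right multiplication by $t$ adds $1$ to $j$. Define
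$$
\sigma(x,j)=\begin{cases}-1&\text{if }j\ge1\text{ and }x\in q\Z,\\ +1&\text{if }j\ge1\text{ and }x\in1+q\Z,\\ \phantom{+}0&\text{otherwise.}\end{cases}
$$
The function $\sigma$ is constant along any path in the Cayley graph that stays in levels $j\ge1$.

Define a real $1$-cochain $\eta$ on the Cayley graph. On the edges that start at $(x,j)$ and are labeled by the generators, its values are
$$
\eta(t)=0,\qquad \eta(a)=-2\sigma q^{j-2},\qquad \eta(e)=\sigma(\sgn q)^j,\qquad \eta(f)=\eta(a)+\eta(e),
$$
where $\sigma=\sigma(x,j)$. Reversing an edge changes the sign. Note that
\begin{equation}\label{etaf}
\eta(f)=\sigma(\sgn q)^j\big(1-2|q|^{j-2}\big),
\end{equation}
so $|\eta(f)|\le1$ in levels $j\le2$. Also, the term $\eta(a)$ is $-2\sigma/q^2$ times the increment of $x$. So these terms, coming from both $a$-edges and $f$-edges, add up to $0$ along any closed path in levels $j\ge1$.

Let $\gamma$ be a closed path that starts at $(x,j)$ and is labeled by a relator, and let $\eta(\gamma)$ be the sum of $\eta$ along $\gamma$. We claim that $|\eta(\gamma)|$ is at most the weight of the relator.

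For $tat^{-1}a^{-q}$ the sum is $0$ unless $j=0$, and then its absolute value is at most $2/|q|\le1$. For $e$ and $fa^{-1}$ the sum is $\sigma(\sgn q)^j$, and for $e^2$ it is twice that.

For (B2), the sum is $0$ if $j\ge3$ or $j\le0$. If $j\in\{1,2\}$, then only the two $f$-edges contribute, and
\begin{equation}\label{valley}
\eta(\gamma)=\big(\sigma(x,j)-\sigma(x+q^{j-2},j)\big)(\sgn q)^j\big(1-2|q|^{j-2}\big).
\end{equation}
This has absolute value at most $2$.

For (B3) with $j\ge1$, the sum is
\begin{equation}\label{fan}
\eta(\gamma)=\sigma(x,j)(\sgn q)^j .
\end{equation}
If $j\le0$, then only the edge labeled $y^{-1}$ can contribute. It lies in level $j+2\le2$, so $|\eta(\gamma)|\le1$ by \eqref{etaf}. This proves the claim.

Map a diagram $\D$ to the Cayley graph. Then $\eta(\p\D)$ is the sum of $\eta(\p\Pi)$ over the faces $\Pi$ of $\D$, so $\eta(\p\D)\le|\D|$. The number $\eta(\p\D)$ depends only on the boundary label and on the image of the base point. Consequently, \emph{$\D$ is minimal if $\eta(\p\Pi)$ equals the weight of $\Pi$ for every face $\Pi$.}
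\smallskip

\emph{The diagram.} Given $s$, let $k$ be the least integer with $2^k>s$, and put $M=s2^k$. Draw a face (B3) as a rectangle with bottom $y_1y_2$ and top $y$, both read from left to right. Its left side is $a^{-i}t^2$ and its right side is $a^{-i'}t^2$, both read upward. The triple $(i,y_1,y_2)$ can be arbitrary, and it determines $y$ and $i'$.

Given a word of even length in $e,f$, split it into pairs of letters. Place such a face on each pair, going from left to right. Start with $i=0$, and take as $i$ for each later face the number $i'$ of the previous one. The top of this row is half as long as its bottom. If the bottom has $n$ letters $f$, then the top has $\lfloor n/q^2\rfloor$ of them.

Stack $k$ such rows on the word $f^M$, and call the result a \emph{fan}. Since $M<4^k\le q^{2k}$, the top of the fan is $e^s$.

Next take a row of $M$ faces (B2), with bottom and top $f^M$ and with vertical sides $V$. Attach a fan to its top, and the mirror image of a fan to its bottom. Call the result a \emph{block}. The top and the bottom of a block are both labeled $e^s$.

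Map the block to the Cayley graph so that the lower left corner of the middle row goes to $(0,2)$. The upper left corner of this row then goes to $(1,2)$. Both fans lie in levels $j\ge2$, and their horizontal lines lie in even levels. We have $\sigma=+1$ on the upper fan and $\sigma=-1$ on the lower one. By \eqref{valley}, each face of the middle row has $\eta(\p\Pi)=2$. By \eqref{fan}, each face of the upper fan has $\eta(\p\Pi)=1$. The same is true for the lower fan, where both $\sigma$ and the orientation are reversed. The top of the block maps to the single vertex $(1,2+2k)$, and the bottom maps to $(0,2+2k)$.

Now stack $s$ blocks, rotating every second one through $180^\circ$. Two adjacent blocks face each other along their two original tops or along their two original bottoms. Read from left to right, one of these lines is labeled $e^s$ and the other $e^{-s}$. Identify the corresponding vertices of the two lines, and fill each of the $s$ resulting bigons with a face (B1). Call the resulting diagram $\D_s$.

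We can map all blocks to the Cayley graph as above, since the lines facing each other go to the same vertex. Rotation preserves orientation, so it does not change $\eta(\p\Pi)$. A bigon between two tops reads $e^2$ counterclockwise, at a vertex of even level with $\sigma=+1$. A bigon between two bottoms reads $e^{-2}$, at a vertex of even level with $\sigma=-1$. In both cases $\eta(\p\Pi)=2$. So $\eta(\p\Pi)$ equals the weight of $\Pi$ for all faces, and $\D_s$ is minimal. It has $O(sM)=O(s^3)$ faces and can be constructed in polynomial time.
\smallskip

\emph{Wideness.} Read $\p\D_s$ from the lower left corner, so that $v_0,\dots,v_s$ are the vertices of the bottom line. Parametrize each horizontal line linearly by $[0,s]$. The two ends of a vertical side of a face have the same parameter, and we give this parameter to all vertices of that side. Every horizontal line has at least $s$ edges, so we obtain a $1$-Lipschitz function $u$ on the vertices of $\D_s$. It satisfies $u(v_i)=i$ for $i\le s$, and it equals $0$ on the left side and $s$ on the right side of $\D_s$. The top line is at distance at least $s$ from the bottom line, as there are $s$ blocks between them. These facts give \eqref{wide} with $K=1$.
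\end{proof}

\begin{T6}
Let $\GG$ be a Baumslag--Solitar group or, more generally, a finitely presented group that retracts onto one. Then $\GG$ has a finite presentation whose bounded word problem is \NP-complete and whose precise word problem is \DP-complete under polynomial time many-one reductions.
\end{T6}

\begin{proof}
By Lemmas~\ref{flat} and~\ref{solv}, the retract has a good presentation. Extend it to a weighted presentation $\PP$ of $\GG$ by Lemma~\ref{retract}. Minimal diagrams remain minimal, so $\PP$ is good. Now Lemma~\ref{unary} applies with $K=1$ and without advice.
\end{proof}

Two questions remain. The advice in Theorem~\ref{thm1} is needed only to supply a wide word. Such a word can be checked with an algorithm for area, but we do not know how to find one efficiently in an arbitrary nonhyperbolic group. Does Corollary~\ref{cor3} hold under the assumption $\Pt\ne\NP$ alone?

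Second, Lemma~\ref{solv} shows that a group with exponential Dehn function can have wide words of polynomial area over a suitable presentation. If every finitely presented nonhyperbolic group had such a presentation, then Lemma~\ref{unary} would extend Corollary~\ref{cor5}, under the assumption $\NP\not\subseteq\Ppoly$, to all finitely presented groups. We do not know whether this is the case.

\end{document}
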